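\documentclass[11pt]{article}
\usepackage{times}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\OPT}{{\bf OPT}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Tight Bounds for Auctions with Online Supply}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An unknown number of identical items arrive one at a time, and each must be sold on arrival, at a price fixed on arrival, to one of $n$ unit-demand bidders. Babaioff, Blumrosen and Roth showed that when the supply is adversarial, the best approximation to social welfare achievable by a truthful mechanism lies between $\Omega(\log\log n)$ and $O(\log n)$. They conjectured that the upper bound is the right one.

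Our main result is that the optimal ratio is $(1+o(1))\ln n/\ln\ln n$. This closes the gap, including the leading constant, and refutes the conjecture. The lower bound holds even if the supply distribution is known and truthfulness is required only in expectation over the mechanism's coins. For supply drawn from a known distribution with a monotone hazard rate, we improve their deterministic ratio from $16\frac78$ to $2$, which is optimal. Randomization lowers this to $e/(e-1)$, and as the mean supply grows the optimal worst-case ratio tends to the Hill--Kertz constant $1.341\ldots$. We also give tight bounds for arbitrary supply distributions and for online-envy-free mechanisms.
\end{abstract}

\section{Introduction}

A seller of online advertising knows its customers long before it knows how much it has to sell. Page views arrive one by one, each must be assigned at once, and the advertiser who receives one expects to learn the price at that moment. Babaioff, Blumrosen and Roth \cite{BBR} introduced a model of this situation. A fixed set of $n$ bidders each want one item. Identical items arrive online, and the seller allocates them and collects payment without knowing how many more will come. The goal is social welfare, and bidding truthfully must be a dominant strategy whatever the supply turns out to be. The supply is either \emph{adversarial} or \emph{stochastic}, that is, drawn from a distribution the seller knows. In neither case is there a prior on the values.

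Without incentives the problem is trivial, since the seller can serve the bidders in decreasing order of value. With incentives, a bidder's place in line cannot depend on his own bid. If a higher bid bought an earlier item, that item would have to cost more, and a bidder who expected a large supply would prefer to wait. The seller must therefore decide how many bidders get a chance at each item, and pays for this in welfare.

The main result of \cite{BBR} is that this loss is unbounded for adversarial supply, and bounded for stochastic supply with a monotone hazard rate. Its size was left open in both models. In this paper we determine it.

\subsection{Our Results}

For adversarial supply, \cite{BBR} prove a lower bound of $\Omega(\log\log n)$ and give an $O(\log n)$-approximation called RandomGuess. They pose the gap as an open problem and conjecture that RandomGuess is optimal. Our first main result shows that neither bound is tight.

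\vspace{2mm}
{\bf Theorem:} \emph{With adversarial supply, the optimal approximation ratio of a truthful randomized mechanism is $(1+o(1))\ln n/\ln\ln n$.}
\vspace{2mm}

The mechanism is simple. Each bidder is assigned to one random item, the $t$-th with probability roughly proportional to $1/t$, and each item is sold by a second-price auction among the bidders assigned to it. The lower bound uses i.i.d.\ values and a fixed supply distribution, so it also applies to a seller who knows that distribution. With the same leading constant, it extends to mechanisms that are truthful only in expectation over their coins and never pay the bidders.

For stochastic supply with a non-decreasing hazard rate, \cite{BBR} give a deterministic $16\frac78$-approximation. Our second main result replaces this constant by the optimal one, and measures what randomization adds.

\vspace{2mm}
{\bf Theorem:} \emph{For supply with a non-decreasing hazard rate, the optimal worst-case ratio of a deterministic truthful mechanism is $2$. Randomized mechanisms achieve $e/(e-1)\approx1.582$ for every such distribution, and $\kappa+O(\mu^{-1/4})$ when the mean supply is $\mu$. Here $\kappa\approx1.341$ is the Hill--Kertz constant, and it cannot be replaced by a smaller one.}
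\vspace{2mm}

One question remains open here. If distributions of small mean are included, we only locate the worst-case randomized ratio in the interval $[\kappa,e/(e-1)]$.

We also settle the order of two further bounds from \cite{BBR}. Without the hazard rate condition, the optimal deterministic ratio lies between $\sqrt n$ and $\sqrt n+1$; the previous lower bound was $\Omega(\sqrt{\log n/\log\log n})$. For online-envy-free mechanisms and adversarial supply, the optimal ratio is $\Theta(\log n)$; the previous lower bound was $\Omega(\log n/\log\log n)$. So RandomGuess does have the optimal order among online-envy-free mechanisms, and beating it requires charging different prices to different bidders.

\subsection{Related Work}

The closest work is \cite{BBR}, whose bounds we quote from the arXiv version and which, to our knowledge, have not been improved in this model. From it we take the characterization of truthful mechanisms (Lemma~\ref{lem:offer}), the use of i.i.d.\ values to prove lower bounds, and the mechanisms that cap the supply in advance.

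Feldman, Fusco, Leonardi, Mauras and Reiffenh\"auser \cite{FFLMR} study truthful matching with online items, where each item is wanted by an adversarially chosen subset of the bidders. For randomized mechanisms that charge on arrival they prove bounds of $\Omega(\log\nu/\log\log\nu)$ and $O(\log\nu)$, where $\nu$ is the size of the smaller side of the graph. Their adversary also chooses the graph, so their lower bound does not imply one for identical items. Ours shows that the complete graph is already this hard. Their proof, like ours, is a duality argument. Afshinmehr et al.\ \cite{Clock} recently proved a $\Theta(\log n/\log\log n)$ bound for clock auctions under general downward-closed constraints, also using geometrically spaced tiers of values. That bound concerns obvious strategyproofness in a static market and does not apply to our mechanisms.

Mechanisms that charge on arrival were named \emph{prompt} by Cole, Dobzinski and Fleischer \cite{CDF08}, who consider bidders that arrive online. The idea of letting each bidder compete for a single item also appears in their work. Online supply with deferred payments has been studied for revenue \cite{MS06,CD09} and for heterogeneous items \cite{DSS}.

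The constant $\kappa$ is the optimal ratio in the i.i.d.\ prophet inequality \cite{HK82,Ker86,CFHOV}. We use only its defining equation. Alijani et al.\ \cite{ABGMW} prove prophet inequalities for items with random lifetimes of monotone hazard rate, including a tight ratio of $2-1/\mu$ for one item. In their model the buyers arrive online and have known value distributions. Our comparisons with the exponential distribution are standard techniques from reliability theory \cite{BP75}.

\vspace{2mm}
Section~\ref{sec:model} sets up the model. Sections~\ref{sec:adv} and~\ref{sec:stoch} treat adversarial and stochastic supply, and Section~\ref{sec:envy} treats online-envy-free mechanisms. The more technical proofs are in the appendix.

\section{Model and Definitions}
\label{sec:model}

There are $n$ bidders, and bidder $b$ has a private value $v_b\ge0$ for one item. A mechanism collects bids and then sees items $1,\ldots,\ell$ in order, where $\ell\in\{1,\ldots,n\}$. Each item is either sold on arrival or lost. Since the mechanism does not know $\ell$, its run on supply $\ell$ is a prefix of its run on supply $n$. Utility is value minus payment. Losers pay nothing, and winners pay at most their bids (individual rationality, which is implicit in \cite{BBR}). All rules are measurable.

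We rank bidders by decreasing bid, breaking ties by index, and write $v_{(r)}$ for the value of the bidder of rank $r$. The optimal welfare is $\OPT_\ell=\sum_{r\le\ell}v_{(r)}$. The welfare $W_\ell$ of a mechanism is the total value of the bidders it serves.

\begin{definition}
A deterministic mechanism is \emph{truthful} if, for every $\ell$ and all bids of the others, each bidder maximizes his utility by bidding his value. A randomized mechanism is truthful if it is a distribution over deterministic truthful mechanisms.
\end{definition}

\begin{definition}
A mechanism is an \emph{$\alpha$-approximation for adversarial supply} if $\OPT_\ell\le\alpha\,\E[W_\ell]$ for all values and all $\ell$. It is an \emph{$\alpha$-approximation for a distribution $D$} if $\E[\OPT_\ell]\le\alpha\,\E[W_\ell]$ for all values, where now $\ell\sim D$.
\end{definition}

A guarantee for adversarial supply implies the same guarantee for every $D$. Given $D$, we write
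\[
S(t)=\Pr[\ell\ge t],\qquad A(k)=\sum_{t\le k}S(t)=\E[\min(\ell,k)],\qquad \mu=\E[\ell].
\]
Note that $S(1)=1$ and $A(k)\le\min(k,\mu)$.

\begin{definition}
The \emph{hazard rate} of $D$ is $h_t=\Pr[\ell=t]/S(t)$, with $h_t=1$ when $S(t)=0$. We call $D$ \emph{MHR} if $h_t$ is non-decreasing in $t$.
\end{definition}

Three elementary facts are used throughout. The first restates Lemmas 3.1 and 3.2 of \cite{BBR}.

\begin{lemma}
\label{lem:offer}
Fix a deterministic truthful mechanism, a bidder $b$, and the other bids. Either $b$ never wins, or he has an \emph{offer} $(s,p)$: when the supply is $n$, he wins item $s$ at price $p$ if $v_b>p$, and wins nothing if $v_b<p$.
\end{lemma}
\begin{proof}
With supply $n$, all winning bids of $b$ pay the same price $p$, since otherwise he would switch to a cheaper one. Bids below $p$ lose by individual rationality. Let $s$ be the earliest item that some bid wins. If $v_b>p$ and the supply is $s$, then $b$ can obtain positive utility, so his true bid must win one of the first $s$ items. By the choice of $s$, it wins item $s$.
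\end{proof}

\begin{lemma}
\label{lem:prefix}
Let $G(k)$ be the expected number of bidders of rank at most $k$ who are served when $\ell\sim D$. If $G(k)\ge A(k)/\alpha$ for all values and all $k$, the mechanism is an $\alpha$-approximation for $D$.
\end{lemma}
\begin{proof}
Put $d_k=v_{(k)}-v_{(k+1)}\ge0$, with $v_{(n+1)}=0$. Then $\E[W_\ell]=\sum_k d_kG(k)$ and $\E[\OPT_\ell]=\sum_kd_kA(k)$.
\end{proof}

\begin{lemma}
\label{lem:bin}
For integers $B,k\ge1$ and $x\in[0,1]$, we have $\E[\min(B,\Bin(k,x))]\ge\bigl(1-\frac1{2\sqrt B}\bigr)\min(B,kx)$.
\end{lemma}
\begin{proof}
If $k\le B$ the left side is $kx$. Otherwise, at $x=B/k$ it equals $B-\frac12\E|\Bin(k,x)-B|\ge B-\frac12\sqrt B$. As a function of $x$ it vanishes at $0$, and its derivative $k\Pr[\Bin(k-1,x)<B]$ is non-negative and non-increasing. Concavity gives the claim for $x\le B/k$, and monotonicity gives it for $x\ge B/k$.
\end{proof}

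\section{Adversarial Supply}
\label{sec:adv}

In this section $L=\ln n$ and $n$ is sufficiently large. We prove our first main result.

\begin{theorem}
\label{thm:main}
The optimal approximation ratio of a truthful mechanism for adversarial supply is
\[
\frac{\ln n}{\ln\ln n\pm O(\ln\ln\ln n)}.
\]
The lower bound holds even for supply drawn from a distribution known to the mechanism.
\end{theorem}

The lower bound is Theorem~\ref{thm:lb} and the upper bound is Theorem~\ref{thm:ub}.

\subsection{The Lower Bound}

Let $f:(0,n]\to[0,\infty)$ be non-increasing and integrable, and let $\Phi(z)=\int_0^zf$. We draw $z_1,\ldots,z_n$ independently and uniformly from $(0,n]$ and give bidder $b$ the value $f(z_b)$. Write $\OPT(f)$ for the expected optimal welfare over these values and $\ell\sim D$.

An offer that is accepted when $z_b<z$ sells with probability $z/n$ and yields expected value $\Phi(z)/n$. Each bidder has one offer, and each item can be sold once. We put a price on each of these two resources.

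\begin{definition}
A \emph{certificate} for $(D,f)$ consists of numbers $\lambda,\pi_1,\ldots,\pi_n\ge0$ such that
\[
S(t)\,\Phi(z)\le\lambda+\pi_tz\qquad\text{for all }t\in\{1,\ldots,n\},\ z\in(0,n].
\]
Its \emph{cost} is $C=\lambda+\sum_t\pi_t$.
\end{definition}

\begin{lemma}
\label{lem:cert}
Suppose that $(D,f)$ has a certificate of cost $C$.
\begin{enumerate}
\item[(a)] Let $w_{b,t}:(0,n]\to[0,1]$ be non-increasing functions with $\sum_tw_{b,t}(z)\le1$ for all $b,z$, and $\frac1n\sum_b\int_0^nw_{b,t}\le1$ for all $t$. Then $\frac1n\sum_{b,t}S(t)\int_0^nfw_{b,t}\le C$.
\item[(b)] Every truthful $\alpha$-approximation for $D$ has $\alpha\ge\OPT(f)/C$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $w=w_{b,t}$. For $0\le y<w(0+)$, the set $\{z:w(z)>y\}$ is an interval with endpoints $0$ and some $z_y$. Hence
\[
S(t)\int_0^nfw=\int_0^{w(0+)}S(t)\Phi(z_y)\,dy\le\lambda\,w(0+)+\pi_t\int_0^nw .
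\]
Sum over $b$ and $t$, divide by $n$, and apply the two constraints.

(b) To avoid ties, give bidder $b$ the value $f_\delta(z_b)$, where $f_\delta(z)=f(z)+\delta(1-z/n)$ and $\delta>0$. This value has no atoms and is independent of $b$'s offer, so it equals his price with probability zero. Let $w_{b,t}(z)$ be the probability, over the coins and the other values, that $b$ is offered item $t$ at a price below $f_\delta(z)$. These functions are non-increasing. They satisfy the constraints in (a), because $b$ has at most one offer and item $t$ has at most one buyer. By Lemma~\ref{lem:offer} the expected welfare is $\frac1n\sum_{b,t}S(t)\int f_\delta w_{b,t}\le C+\delta n$. The expected optimum is at least $\OPT(f)$. Let $\delta\to0$.
\end{proof}

The hard instance has $m$ tiers of bidders and $m$ possible supplies. At the $j$-th supply, almost all of the optimal welfare comes from tier $j$. Higher tiers are too small to matter, and lower tiers are worth too little per item. An offer is therefore useful for essentially one supply only.

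Fix $M\ge2$ and $\gamma\in(0,1]$. (The case $\gamma=1$ suffices for Theorem~\ref{thm:main}.) Let
\[
R=\lceil LM^{2/\gamma}\rceil,\qquad m=\lfloor L/\ln R\rfloor,\qquad \ell_j=R^j ,
\]
and assume $m\ge1$. Let $D$ give $\ell_j$ probability $cM^{-j}$ for $1\le j\le m$, where $c$ is the normalizing constant. Let $f=\sum_{j=1}^mf_j$, where $f_j(z)=\gamma M^j\ell_j^{-\gamma}z^{\gamma-1}\one[z\le\ell_j]$, so that
\begin{equation}
\label{eq:phi}
\Phi(z)=\sum_{j=1}^mM^j\min(z/\ell_j,1)^\gamma .
\end{equation}

\begin{lemma}
\label{lem:instance}
This pair $(D,f)$ has a certificate of cost $C$ with $\OPT(f)/C\ge(1-5/M)\,m$.
\end{lemma}
\begin{proof}
We first bound the optimum. Order the bidders by increasing $z_b$. Let $P(z)$ be the probability that a bidder with $z_b=z$ is among the first $\ell_j$. Both $P$ and $f_j$ are non-increasing, so Chebyshev's integral inequality gives
\[
\E[\OPT_{\ell_j}]\ge\int_0^{\ell_j}f_jP\ge\frac{M^j}{\ell_j}\int_0^{\ell_j}P=\frac{M^j}{\ell_j}\,\E[\min(\ell_j,\Bin(n,\ell_j/n))].
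\]
By Lemma~\ref{lem:bin} and $\ell_j\ge M^2$, this is at least $M^j(1-1/M)$. Thus $\OPT(f)\ge cm(1-1/M)$.

Now let $\theta=(1-1/M)^{-1}$. For $t\le\ell_m$, let $j\ge1$ be the smallest index with $t\le\ell_j$. Then $S(t)\le c\theta M^{-j}$. Since $R^\gamma\ge M^2$, summing two geometric series in \eqref{eq:phi} gives
\[
\Phi(z)\le\theta M^j+\theta M^{j+1}(z/R^{j+1})^\gamma .
\]
For $x\ge0$ and $a>0$ we have $x^\gamma\le a^\gamma(1+x/a)$. Take $a=M^{-2/\gamma}$, so that $aR\ge L$. This gives $(z/R^{j+1})^\gamma\le M^{-2}(1+z/(L\ell_j))$, and therefore
\[
S(t)\Phi(z)\le c\theta^2\Bigl(1+\frac1M+\frac{z}{ML\ell_j}\Bigr).
\]
So we may take $\lambda=c\theta^2(1+1/M)$ and $\pi_t=c\theta^2/(ML\ell_j)$, with $\pi_t=0$ for $t>\ell_m$. Each $j$ accounts for at most $\ell_j$ items, and $m\le L$, so $C\le c\theta^2(1+2/M)$. Finally, $(1-1/M)^3/(1+2/M)\ge1-5/M$.
\end{proof}

\begin{theorem}
\label{thm:lb}
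There is a supply distribution for which every truthful mechanism has approximation ratio at least $L/(\ln L+2\ln\ln L+O(1))$.
\end{theorem}
\begin{proof}
Take $\gamma=1$ and $M=\ln L$. Then $\ln R=\ln L+2\ln\ln L+o(1)$. By Lemmas~\ref{lem:cert} and~\ref{lem:instance}, the ratio is at least $(1-5/\ln L)(L/\ln R-1)$.
\end{proof}

A weaker incentive requirement does not change the leading term. Call a mechanism \emph{truthful in expectation} if, for every $\ell$ and all bids of the others, each bidder maximizes his expected utility over the coins by bidding his value. The supply is not averaged over, and payments are still collected at the time of sale.

\begin{theorem}
\label{thm:tie}
There is a supply distribution for which every mechanism that is truthful in expectation and charges non-negative prices has approximation ratio at least $(1-o(1))\ln n/\ln\ln n$.
\end{theorem}

The proof, in Appendix~\ref{app:tie}, uses the same instance with $\gamma\to0$.

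\subsection{A Matching Truthful Mechanism}

RandomGuess bets on a single scale of supply for all bidders. We let each bidder bet separately. An early item then attracts only a small fraction of the bidders, so a bidder of rank $r$ has a good chance of winning it even if it comes well before item $r$. This is the source of the factor $\ln\ln n$.

\begin{center}
\fbox{\begin{minipage}{14cm}
\textbf{HarmonicLottery}:
\begin{enumerate}
\item Let $\Lambda=L+2\ln L$. Set $x_1=(\ln\Lambda)/\Lambda$, and $x_t=1/(t\Lambda)$ for $2\le t\le n$.
\item Independently assign each bidder to item $t$ with probability $x_t$, and to no item with the remaining probability.
\item When item $t$ arrives, sell it by a second-price auction among the bidders assigned to it. A lone bidder pays $0$.
\end{enumerate}
\end{minipage}}
\end{center}

The probabilities are valid, since $\sum_tx_t\le(\ln\Lambda+L)/\Lambda$ and $\Lambda\le L^2$.

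\begin{theorem}
\label{thm:ub}
HarmonicLottery is truthful. For every supply $\ell$, it serves each of the $\ell$ highest bidders with probability at least
\[
\frac{\ln\Lambda-\ln(1+2\ln^2\Lambda)-1}{\Lambda}=\frac{\ln L-O(\ln\ln L)}{L}.
\]
In particular, it is an $L/(\ln L-O(\ln\ln L))$-approximation for adversarial supply.
\end{theorem}
\begin{proof}
Once the coins are fixed, each bidder takes part in at most one second-price auction, and his bid does not affect which one. So the mechanism is truthful.

The bidder of rank $r$ wins item $t$ exactly when he is assigned to it and none of the $r-1$ higher bidders is. This has probability $x_t(1-x_t)^{r-1}\ge x_t(1-rx_t)$. If $r\le\ell$, then items $1,\ldots,r$ all arrive.

If $r\le\Lambda/\ln^2\Lambda$, the first item alone serves him with probability at least $x_1(1-rx_1)\ge(\ln\Lambda-1)/\Lambda$. Otherwise, let $T=\lceil r/\Lambda\rceil$. Items $T+1,\ldots,r$ serve him with total probability at least
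\[
\frac1\Lambda\sum_{t=T+1}^r\Bigl(\frac1t-\frac r{\Lambda t^2}\Bigr)\ge\frac1\Lambda\Bigl(\ln\frac r{T+1}-\frac r{\Lambda T}\Bigr)\ge\frac1\Lambda\Bigl(\ln\frac r{T+1}-1\Bigr).
\]
The claim follows, because $(T+1)/r\le1/\Lambda+2/r\le(1+2\ln^2\Lambda)/\Lambda$.
\end{proof}

\section{Stochastic Supply}
\label{sec:stoch}

We now let the mechanism know $D$. We use the following classical property of MHR distributions \cite{BP75}.

\begin{lemma}
\label{lem:tail}
If $D$ is MHR, then for every integer $k\ge1$,
\[
\mu-A(k)\le\mu\,S(k+1)\qquad\text{and}\qquad A(k)\ge\mu\bigl(1-(1-1/\mu)^k\bigr)\ge(1-1/e)\min(k,\mu).
\]
\end{lemma}
\begin{proof}
For $j\ge1$ we have $S(k+j)=S(k+1)\prod_{i=k+1}^{k+j-1}(1-h_i)\le S(k+1)S(j)$. Summing over $j$ gives the first inequality. It implies $\mu-A(k+1)\le(1-1/\mu)(\mu-A(k))$, and the second follows by induction from $A(1)=1$. The last holds because $1-e^{-x}\ge(1-1/e)\min(x,1)$ for $x\ge0$.
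\end{proof}

Both of our MHR lower bounds use the truncated geometric distribution $D_n$, defined by $S(t)=e^{-h(t-1)}$ for $1\le t\le n$, with $h=n^{-1/2}$. It is MHR and has mean $(1+o(1))\sqrt n$.

\subsection{Deterministic Mechanisms}

The following family of mechanisms is from \cite{BBR}.

\begin{center}
\fbox{\begin{minipage}{14cm}
\textbf{Cap}$(g)$:
\begin{enumerate}
\item Fix an order on the bidders, independently of the bids.
\item Sell the first $g$ items to the $g$ highest bidders, in the fixed order, at the $(g+1)$-st highest bid (or $0$ if there is none). Sell nothing else.
\end{enumerate}
\end{minipage}}
\end{center}

Cap$(g)$ is truthful. Whenever $b$ is selected, the other selected bidders are the top $g-1$ among his rivals, so his item does not depend on his bid. His price is the threshold for being selected. We show that for every $D$, this family contains an optimal deterministic mechanism.

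\begin{theorem}
\label{thm:det}
For every distribution $D$, the optimal ratio of a deterministic truthful mechanism is
\[
\rho(D)=\min_{1\le g\le n}\ \max\Bigl\{\frac1{S(g)},\ \frac\mu{A(g)}\Bigr\},
\]
and Cap$(g)$ attains it for the minimizing $g$.
\end{theorem}
\begin{proof}
Under Cap$(g)$, for $k\le g$ we have $G(k)\ge kS(g)\ge S(g)A(k)$. For $k>g$ we have $G(k)=A(g)\ge A(k)A(g)/\mu$. Lemma~\ref{lem:prefix} gives the upper bound.

Conversely, take a deterministic truthful $\alpha$-approximation and $\delta>0$. Choose values in $[1,1+\delta]$ such that no bidder's value equals the price in his offer. Independent uniform values have this property almost surely. Let $g$ be the last item sold on this profile when the supply is $n$. The expected welfare is at most $(1+\delta)A(g)$ and the expected optimum is at least $\mu$, so $(1+\delta)\alpha\ge\mu/A(g)$.

Now raise the value of the buyer of item $g$ to $V$. By Lemma~\ref{lem:offer} he still receives item $g$. The expected welfare is at most $S(g)V+n(1+\delta)$, and the optimum is at least $V$. Letting $V\to\infty$ gives $\alpha\ge1/S(g)$. Hence $(1+\delta)\alpha\ge\rho(D)$ for every $\delta>0$.
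\end{proof}

\begin{theorem}
\label{thm:two}
Let $D$ be MHR, and let $g$ be the largest integer with $S(g)\ge1/2$. Then Cap$(g)$ is a $2$-approximation for $D$. No deterministic truthful mechanism achieves better than $2-o(1)$ for $D_n$.
\end{theorem}
\begin{proof}
Since $S(g+1)<1/2$, Lemma~\ref{lem:tail} gives $A(g)\ge\mu/2$. So both terms in Theorem~\ref{thm:det} are at most $2$. For $D_n$, uniformly in $g$,
\[
S(g)+\frac{A(g)}\mu=e^{-h(g-1)}+\frac{1-e^{-hg}}{1-e^{-hn}}\le1+o(1).
\]
Hence one of the two summands is at most $1/2+o(1)$.
\end{proof}

\subsection{Randomized Mechanisms}

Randomizing the order, and capping the supply at the mean, already beats every deterministic guarantee.

\begin{proposition}
\label{prop:e}
Let $D$ be MHR. Draw $g\in\{\lfloor\mu\rfloor,\lceil\mu\rceil\}$ with $\E[g]=\mu$, and run Cap$(g)$ with a uniformly random order. This mechanism is truthful and is an $e/(e-1)$-approximation for $D$.
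\end{proposition}
\begin{proof}
It is a distribution over truthful mechanisms, and $G(k)=\E[A(g)\min(1,k/g)]$. The case $\mu=1$ is trivial, so let $\mu>1$.

By Lemma~\ref{lem:tail}, $A(g)/g\ge\int_0^1(1-y/\mu)^{g-1}dy$, and the right side is convex in $g$. For $k\le\lfloor\mu\rfloor$, Jensen's inequality therefore gives $G(k)\ge k(1-(1-1/\mu)^\mu)\ge(1-1/e)k$. For $k\ge\lceil\mu\rceil$ we have $G(k)=\E[A(g)]\ge(1-1/e)\mu$, because
\[
\E[(1-1/\mu)^g]=(1-1/\mu)^{\lfloor\mu\rfloor}\Bigl(1-\frac{\mu-\lfloor\mu\rfloor}\mu\Bigr)\le\frac1e .
\]
Since $A(k)\le\min(k,\mu)$, Lemma~\ref{lem:prefix} applies.
\end{proof}

To do better, we again let each bidder bet separately. The Hill--Kertz constant \cite{HK82,Ker86} is the unique $\kappa>1$ with
\[
\int_0^1\frac{dy}{\kappa-1+y(1-\ln y)}=1 .
\]
Numerically, $\kappa\approx1.341$. We write $\beta=1/\kappa$.

\begin{theorem}
\label{thm:kertz}
For every MHR distribution with mean $\mu$ there is a truthful $(\kappa+O(\mu^{-1/4}))$-approximation, where the implied constant is absolute. No truthful mechanism achieves better than $\kappa-o(1)$ for $D_n$.
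\end{theorem}

We prove the lower bound in Appendix~\ref{app:kertz}. For the upper bound we may assume that $\mu$ is large, by Proposition~\ref{prop:e}. We first solve a continuous version of the problem and then round the solution.

Let $N$ be the largest possible supply. Put $H(k)=-\ln S(k+1)$ for $k=0,\ldots,N-1$, and interpolate linearly. The increments of $H$ are $-\ln(1-h_k)$, so $H$ is convex and non-decreasing, with $H(0)=0$. Hence $\varphi(z)=\max\{t\in[0,N-1]:H(t)\le z\}$ is concave, non-decreasing, piecewise linear, and positive for $z>0$. Let $Z$ be exponential with mean $1$, and let $X=\varphi(Z)$. Then $\Pr[X\ge k]=S(k+1)$ for all integers $k\ge0$, so we may couple the supply with $X$ by setting $\ell=\lfloor X\rfloor+1$.

\begin{lemma}
\label{lem:frac}
There is a function $x:(0,\infty)\to[0,\infty)$, vanishing beyond $N-1$, such that
\begin{enumerate}
\item[(a)] $\int_0^\infty x(t)\,dt\le1$;
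\item[(b)] $\int_0^\infty\Pr[X\ge t]\min(1,kx(t))\,dt=\beta\,\E[\min(X,k)]$ for all $k>0$;
\item[(c)] $\int_0^Bx(t)\,dt=O(\sqrt{B/\E[X]})$ for all $B>0$, with an absolute constant.
\end{enumerate}
\end{lemma}

The explicit construction of $x$ is in Appendix~\ref{app:frac}.

\begin{center}
\fbox{\begin{minipage}{14cm}
\textbf{BlockLottery}$(D)$:
\begin{enumerate}
\item Let $B=\lceil\sqrt\mu\,\rceil$. For $i\ge1$, block $i$ consists of items $(i-1)B+1,\ldots,iB$.
\item Independently assign each bidder to block $i$ with probability $x_i=\int_{iB}^{(i+1)B}x(t)\,dt$, and to no block with the remaining probability.
\item Sell the items of each block by running Cap$(B)$ on the bidders assigned to it. If there are at most $B$ of them, all are selected at price $0$.
\end{enumerate}
\end{minipage}}
\end{center}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:kertz}]
The assignment is valid by Lemma~\ref{lem:frac}(a), and the mechanism is truthful because Cap$(B)$ is. Among the $k$ highest bidders, block $i$ selects $\min(B,\Bin(k,x_i))$, and all of these are served if $\ell\ge iB$. For $t\ge iB$ we have $S(iB)\ge\Pr[X\ge t]$. Also, $\min(B,kx_i)\ge\int_{iB}^{(i+1)B}\min(1,kx(t))\,dt$. By Lemma~\ref{lem:bin},
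\[
G(k)\ge\Bigl(1-\frac1{2\sqrt B}\Bigr)\sum_{i\ge1}S(iB)\min(B,kx_i)\ge\Bigl(1-\frac1{2\sqrt B}\Bigr)\int_B^\infty\Pr[X\ge t]\min(1,kx(t))\,dt .
\]
This is the integral in Lemma~\ref{lem:frac}(b) with the interval $(0,B)$ removed. By part (c), $\E[X]\ge\mu-1$, and Lemma~\ref{lem:tail}, the removed part is at most
\[
\min\Bigl(B,\ k\int_0^Bx\Bigr)=O(\mu^{-1/4})\min(\mu,k)=O(\mu^{-1/4})A(k).
\]
Lemma~\ref{lem:tail} also gives $\Pr[\ell\le k]\le A(k)/\mu$, so
\[
\E[\min(X,k)]\ge\E[\min(\ell-1,k)]=A(k)-\Pr[\ell\le k]\ge(1-1/\mu)A(k).
\]
Altogether $G(k)\ge(\beta-O(\mu^{-1/4}))A(k)$, and Lemma~\ref{lem:prefix} completes the proof.
\end{proof}

\subsection{Without the Monotone Hazard Rate Condition}

For randomized mechanisms and arbitrary distributions, Theorem~\ref{thm:main} already gives the answer: in the worst case, knowing $D$ does not improve even the leading constant. For deterministic mechanisms it improves the ratio from $n$ \cite{BBR} to about $\sqrt n$.

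\begin{theorem}
For $n\ge2$, we have $\sqrt n\le\max_D\rho(D)\le\sqrt n+1$.
\end{theorem}
\begin{proof}
Given $D$, let $g$ be the largest integer with $S(g)\ge1/\sqrt n$. Then $\mu\le A(g)+\sqrt n\le(1+\sqrt n)A(g)$, which gives the upper bound. For the lower bound, let $\ell=n$ with probability $1/\sqrt n$ and $\ell=1$ otherwise. Then $\mu/A(1)\ge\sqrt n$, and $1/S(g)=\sqrt n$ for all $g\ge2$.
\end{proof}

\section{Envy-Free Mechanisms}
\label{sec:envy}

Following \cite{BBR}, a deterministic mechanism is \emph{online-envy-free} if its outcome on supply $n$ is envy-free. In particular, all winners pay the same price. A randomized mechanism is online-envy-free if it is a distribution over such mechanisms. RandomGuess and the mechanisms of Theorem~\ref{thm:two} and Proposition~\ref{prop:e} belong to this class. HarmonicLottery does not, and no mechanism in the class can match it.

\begin{theorem}
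\label{thm:envy}
Every truthful online-envy-free mechanism has approximation ratio at least $(\log_2n)/32$ for adversarial supply.
\end{theorem}

The proof is in Appendix~\ref{app:envy}. Since RandomGuess is an $O(\log n)$-approximation \cite{BBR}, the optimal ratio in this class is $\Theta(\log n)$. By Theorem~\ref{thm:main}, online envy-freeness therefore costs a factor of $\Theta(\log\log n)$.

\appendix
\section{Proofs}

\subsection{Proof of Theorem~\ref{thm:tie}}
\label{app:tie}

Use the instance of Lemma~\ref{lem:instance} with $M=\sqrt{\ln L}$ and $\gamma=1/M$. Then $\ln R=\ln L+2M\ln M+o(1)$, so $m=(1-o(1))L/\ln L$. It suffices to show that the expected welfare is at most $C/(1-\gamma)$. Welfare is the sum of the bidders' utility and the revenue, and we bound the two separately.

Fix a bidder $b$. Averaging over the coins and the other values, let $y_t(v)$ be the probability that he wins item $t$ when he bids $v$. Let $p_t(v)\ge0$ be his expected payment for that item. Put $Y_\ell=\sum_{t\le\ell}y_t$ and $P_\ell=\sum_{t\le\ell}p_t$. For each $\ell$ the pair $(Y_\ell,P_\ell)$ is incentive compatible, and $P_\ell(0)=0$. By Myerson's characterization \cite{Mye81}, $Y_\ell$ is non-decreasing and
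\begin{equation}
\label{eq:myerson}
P_\ell(v)=vY_\ell(v)-\int_0^vY_\ell .
\end{equation}

\emph{Utility.} Subtracting \eqref{eq:myerson} for consecutive supplies shows that $b$'s utility from item $t$ is
\[
U_t(v):=vy_t(v)-p_t(v)=\int_0^vy_t .
\]
Since $p_t\ge0$, we have $U_t(v)/v\le y_t(v)$. The function $U_t(v)/v$ is locally absolutely continuous on $(0,\infty)$, with derivative $p_t(v)/v^2\ge0$ almost everywhere, so it is non-decreasing. Set $w_{b,t}(z)=U_t(f(z))/f(z)$, or $0$ if $f(z)=0$. These functions are non-increasing and bounded by the true allocation probabilities, so they satisfy the hypotheses of Lemma~\ref{lem:cert}(a). The total expected utility is $\frac1n\sum_{b,t}S(t)\int fw_{b,t}$, which is therefore at most $C$.

\emph{Revenue.} The function $Y_\ell$ is the average, over $y\in[0,1]$, of the indicators of the sets $\{v:Y_\ell(v)>y\}$. Each non-empty such set is a half-line with some left endpoint $p$. By \eqref{eq:myerson}, $P_\ell$ is the corresponding average of the posted prices $p$. Suppose that one of these half-lines contains $f(z_b)$ with probability $z/n>0$. Then $p\le f(z)$, as $f$ is left-continuous. This posted price earns revenue $pz/n$ and welfare $\Phi(z)/n$. By \eqref{eq:phi}, $zf(z)\le\gamma\Phi(z)$. Averaging over $y$ and $\ell$ and summing over $b$, the revenue is at most $\gamma$ times the welfare.

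Hence $\E[W_\ell]\le C+\gamma\,\E[W_\ell]$, as required. \qed

\subsection{Proof of Lemma~\ref{lem:frac}}
\label{app:frac}

Define an increasing function $u:[0,\infty)\to[0,-\ln(1-\beta))$ by
\begin{equation}
\label{eq:u}
1-e^{-u(z)}=\beta\bigl(1-(1+z)e^{-z}\bigr).
\end{equation}
Differentiating \eqref{eq:u}, and substituting $y=e^{-z}$ in the definition of $\kappa$, give respectively
\begin{equation}
\label{eq:ufacts}
e^{-u(z)}u'(z)=\beta ze^{-z}\qquad\text{and}\qquad\int_0^\infty\beta e^{u(z)-z}\,dz=1 .
\end{equation}

Let $\bar A(t)=\E[\min(X,t)]=\int_0^t\Pr[X\ge s]\,ds$. On $[0,N-1]$ it increases continuously and strictly from $0$ to $\E[X]$. Define $\tau(z)$ by
\begin{equation}
\label{eq:tau}
\bar A(\tau(z))=\beta\,\E\bigl[X\,\one[Z\le z]\bigr]=\beta\int_0^z\varphi(s)e^{-s}\,ds .
\end{equation}
Then $\tau$ is continuous and strictly increasing, with $\tau(\infty)<N-1$. Set $x(\tau(z))=1/\varphi(z)$ for $z>0$, and $x(t)=0$ for $t\ge\tau(\infty)$.

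By \eqref{eq:tau}, the substitution $t=\tau(z)$ turns the measure $\Pr[X\ge t]\,dt$ into $\beta\varphi(z)e^{-z}dz$. So the integral in (b) equals $\beta\int_0^\infty\min(\varphi(z),k)e^{-z}dz$, which proves (b).

For the other two parts we compare with the exponential distribution. We claim that $\tau(z)\le\varphi(u(z))$. Fix $z>0$ and write $u=u(z)$. Expanding $\varphi(s)=\varphi(0)+\int_0^s\varphi'$ and using $\varphi(0)\ge0$, we get
\[
\bar A(\varphi(u))-\bar A(\tau(z))\ge\int_0^\infty\varphi'(s)\,J(s)\,ds,\qquad\text{where}\quad J(s)=e^{-s}\one[s\le u]-\beta(e^{-s}-e^{-z})^+ .
\]
The function $J$ is non-negative on $[0,u]$ and non-positive beyond $u$, and $\int J=0$ by \eqref{eq:u}. Since $\varphi'$ is non-increasing, $\int\varphi'J\ge\varphi'(u+)\int J=0$. This proves the claim. Consequently
\[
\Pr[X\ge\tau(z)]\ge\Pr[Z\ge u(z)]=e^{-u(z)} ,
\]
and for every $z\in(0,\infty]$,
\begin{equation}
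\label{eq:mass}
\int_0^{\tau(z)}x(t)\,dt=\int_0^z\frac{\beta e^{-s}}{\Pr[X\ge\tau(s)]}\,ds\le\int_0^z\beta e^{u(s)-s}\,ds .
\end{equation}
Taking $z=\infty$ and using \eqref{eq:ufacts} proves (a).

For (c), choose $z\in(0,\infty]$ with $\tau(z)=\min(B,\tau(\infty))$, and let $q=1-e^{-z}$. Since $e^{u}\le1/(1-\beta)$, inequality \eqref{eq:mass} gives $\int_0^Bx\le\beta q/(1-\beta)$. The functions $\varphi(s)/s$ and $\one[s\le z]$ are both non-increasing, so they are non-negatively correlated under the probability density $se^{-s}$. Hence
\[
B\ge\bar A(\tau(z))\ge\beta\,\E[X]\int_0^zse^{-s}ds=\beta\,\E[X]\int_0^q\ln\frac1{1-y}\,dy\ge\frac{\beta\,\E[X]\,q^2}2 .
\]
Thus $q\le\sqrt{2B/(\beta\,\E[X])}$, which proves (c). \qed

\subsection{Proof of the Lower Bound in Theorem~\ref{thm:kertz}}
\label{app:kertz}

We build a certificate for the continuous problem and then rescale it. With $u$ as in \eqref{eq:u}, define
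\[
\psi(z)=e^{u(z)},\qquad f_*(z)=\beta\int_z^\infty\psi(s)^2e^{-s}ds,\qquad\Psi(z)=1+\int_0^zf_* .
\]
The function $f_*$ is bounded, decreasing, and decays exponentially, so $\Psi$ is increasing and concave. We have
\[
\Psi(z)-zf_*(z)=\psi(z),
\]
because both sides equal $1$ at $z=0$ and, by \eqref{eq:ufacts}, both have derivative $\beta z\psi(z)^2e^{-z}$. In particular $\Psi\le\psi(\infty)$. By concavity, $\Psi(y)\le\psi(z)+f_*(z)\,y$ for all $y,z\ge0$.

Define $\pi(u(z))=e^{-u(z)}f_*(z)$, and $\pi(s)=0$ for $s\ge u(\infty)$. Then $\pi$ is bounded and non-increasing, and the last two bounds give
\begin{equation}
\label{eq:contcert}
e^{-s}\Psi(y)\le1+\pi(s)\,y\qquad\text{for all }s,y\ge0 .
\end{equation}
Let $I=\int_0^\infty\Psi(z)e^{-z}dz=1+\int_0^\infty f_*(z)e^{-z}dz$. Using both identities in \eqref{eq:ufacts},
\[
1+\int_0^\infty\pi(s)\,ds=\beta\int_0^\infty\psi(z)e^{-z}dz+\beta\int_0^\infty zf_*(z)e^{-z}dz=\beta I .
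\]

Now take the supply distribution $D_n$, with $h=n^{-1/2}$, and the values given by
\[
f(z)=f_*(hz)+\frac nh\,\one[z\le1/n] .
\]
Then $\Phi(z)\le\Psi(hz)/h$. By \eqref{eq:contcert}, $\lambda=1/h$ and $\pi_t=\pi(h(t-1))$ form a certificate. Since $\pi$ is non-increasing, its cost satisfies
\[
hC\le1+h\pi(0)+\int_0^\infty\pi=\beta I+o(1).
\]

Order the bidders by increasing $z_b$. A bidder with $z_b=z$ has position $1+\Bin(n-1,z/n)$, and the optimum serves position $r$ with probability $e^{-h(r-1)}$. Therefore
\[
h\,\OPT(f)=h\int_0^nf(z)\Bigl(1-\frac{(1-e^{-h})z}n\Bigr)^{n-1}dz .
\]
The second summand of $f$ contributes $1-o(1)$ to this expression. For the first, substitute $y=hz$. The range of integration becomes $(0,\sqrt n]$, and the integrand converges pointwise to $f_*(y)e^{-y}$. Fatou's lemma gives $\liminf h\,\OPT(f)\ge I$. By Lemma~\ref{lem:cert}(b), every truthful mechanism has ratio at least $1/\beta-o(1)=\kappa-o(1)$. \qed

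\subsection{Proof of Theorem~\ref{thm:envy}}
\label{app:envy}

Let $v_b=\xi_b^{-1/2}$, where $\xi_1,\ldots,\xi_n$ are independent and uniform on $(0,1)$. For every price $p$,
\[
\E\bigl[v_b\one[v_b>p]\bigr]=2\max(p,1)\Pr[v_b>p] .
\]
Fix a deterministic truthful online-envy-free mechanism. Let $g$ be the number of winners when the supply is $n$, and let $p$ be their common price. Both depend on the values. Each bidder's offer is independent of his own value, so by Lemma~\ref{lem:offer} and the identity above, replacing the value of every winner by $2\max(p,1)$ leaves the expected welfare unchanged at every supply. Individual rationality gives $\max(p,1)\le v_{(g)}$. Hence
\[
\E[W_k]\le2\,\E[v_{(g)}\min(k,g)],
\]
where the expression inside the expectation is $0$ if $g=0$.

Let $\mathcal K=\{1,4,16,\ldots\}\cap[1,n]$. Summing two geometric series gives $\sum_{k\in\mathcal K}\min(k,g)/\sqrt k\le4\sqrt g$. Therefore
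\[
\sum_{k\in\mathcal K}\frac{\E[W_k]}{\sqrt k}\le8\,\E\Bigl[\max_{1\le r\le n}\sqrt r\,v_{(r)}\Bigr]=8\sqrt n\;\E\Bigl[\sup_{0<y\le1}\sqrt{F_n(y)/y}\Bigr],
\]
where $F_n$ is the empirical distribution function of the $\xi_b$. A theorem of Daniels \cite{Dan45} states that $\Pr[\sup_yF_n(y)/y\ge a]=1/a$ for all $a\ge1$. So the last expectation equals $2$, and the sum is at most $16\sqrt n$. Averaging over the coins, the same bound holds for randomized mechanisms.

On the other hand, the $r$-th smallest $\xi_b$ has mean $r/(n+1)$. Jensen's inequality gives $\E[v_{(r)}]\ge\sqrt{n/r}$, and so $\E[\OPT_k]\ge\sqrt{nk}$. An $\alpha$-approximation must therefore satisfy $|\mathcal K|\sqrt n/\alpha\le16\sqrt n$. Since $|\mathcal K|\ge(\log_2n)/2$, the theorem follows. \qed

\end{document}
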